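\documentclass[10pt]{article}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{emp}[thm]{Example}

\newcommand{\p}{\partial}
\newcommand{\tk}{t_{_{KP}}}
\DeclareMathOperator{\res}{res}

\title{A short proof of the Bertola--Yang formula\\ for the extended $r$-reduced KP hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof, for all $r\geq 2$, of the residue formula of Bertola and Yang for the string solution of the extended $r$-reduced KP hierarchy. An integration by parts in the spectral parameter takes the place of the dual wave function and the bilinear identity.
\end{abstract}

\section{Introduction and results}
Buryak \cite{Bu} expressed the partition function of the open intersection theory of Pandharipande, Solomon and Tessler \cite{PST} as a residue of the KdV wave function against an explicit series. Bertola and Yang \cite{BY} found the corresponding formula for every $r\geq2$. Their solution has since been related to open $r$-spin theory in genus zero \cite{BCT2} and genus one \cite{TZ}, and its Virasoro constraints are studied in \cite{FGW}. The purpose of this note is to prove their theorem by a more direct route.

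We keep the normalizations of \cite{BY}. Fix $r\geq 2$ and define
\begin{equation}\label{alpha}
\alpha_k=\frac1k\quad(1\leq k\leq r),\qquad \alpha_{k+r}=\frac{\alpha_k}{k+r},\qquad m_k=\frac1{k\alpha_k}\quad(k\geq1).
\end{equation}
Write $\tk=(t_1,t_2,\dots)$ and $x=t_1$, and let $t$ denote the times $t_k$ with $r\nmid k$. The \emph{extended $r$-reduced KP hierarchy} is the following system for an operator $L=\p_x^r+\sum_{j=1}^{r-1}u_j(t)\,\p_x^{r-1-j}$ and a function $\Psi(\tk)$:
\begin{align}
\frac{\p L}{\p t_k}&=\alpha_k\big[(L^{k/r})_+,L\big],\label{GD}\\
\frac{\p \Psi}{\p t_k}&=\alpha_k\,(L^{k/r})_+\Psi,\qquad k\geq1.\label{ET}
\end{align}
All functions of the times are formal power series, and $|_0$ means restriction to $t_2=t_3=\dots=0$.

\paragraph{String equations.}
The partition function $Z(t)$ of the $A_{r-1}$ Frobenius manifold is the tau function of \eqref{GD}, with $Z(0)\neq0$, that obeys the string equation \cite{AM}
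\begin{equation}\label{string}
VZ=qZ,\qquad\text{where}\quad V=\frac{\p}{\p t_1}-\sum_{k\geq1}t_{k+r}\frac{\p}{\p t_k},\quad q(t)=\frac12\sum_{k=1}^{r-1}t_kt_{r-k}.
\end{equation}
From now on $L$ is the corresponding solution of \eqref{GD}. Its wave function is
\begin{equation}\label{psi}
\psi(\tk;z)=\frac{Z(\tilde t)}{Z(t)}\,e^{\xi},\qquad \tilde t_k=t_k-\frac{m_k}{z^k},\qquad \xi=\sum_{k\geq1}\alpha_kt_kz^k .
\end{equation}
In this notation the extended string operator is $L_{-1}^{ext}=q+t_r-V$.

Let $\omega=e^{i\pi/(r+1)}$ and let $\Gamma=\omega^{-1}\mathbb R_+\cup\omega\,\mathbb R_+$, oriented upwards and indented to pass to the right of the origin. This is the contour of index zero in \cite{BY}. Put
\begin{equation}\label{D}
D(z)=\frac{z^{\frac{r+1}2}}{\sqrt{2\pi}}\,e^{-\frac{z^{r+1}}{r+1}}\int_{\omega^{-1}\Gamma}\exp\left[-\frac{w^{r+1}}{r(r+1)}+\frac{wz^r}{r}\right]\frac{dw}{w}.
\end{equation}
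The additional prefactor $-i\omega^{(r+1)/2}$ written in \cite{BY} equals $1$.

\begin{thm}[{\cite[Theorem 1.2]{BY}}]\label{main}
As $z\to\infty$ in the sector $S'=\{|\arg z+\frac{\pi}{r+1}|<\frac\pi r\}$, there is an asymptotic expansion
\begin{equation}\label{d}
D(z)\sim d(z)=1+\sum_{k\geq1}\frac{d_k}{z^{(r+1)k}}.
\end{equation}
The series
\begin{equation}\label{Psi}
\Psi(\tk)=\frac1{2\pi i}\oint_{z=\infty}d(z)\,\psi(\tk;z)\,\frac{dz}z
\end{equation}
solves \eqref{ET}, and with $Z_E=Z\Psi$ one has
\[
L_{-1}^{ext}Z_E=0,\qquad \Psi|_0\equiv1 .
\]
Every solution $\Phi$ of \eqref{ET} with $L_{-1}^{ext}(Z\Phi)=0$ is a constant multiple of $\Psi$.
\end{thm}

\paragraph{Relation to earlier proofs.}
The substance of the theorem is that the explicit residue \eqref{Psi} restricts to $1$. (In \cite{BCT1} the solution is instead defined by this initial value.) The proofs in \cite{Bu,BY} identify $\psi(0;z)$ with an Airy or Pearcey series, expand $\psi|_0$ in $x$, and establish an orthogonality relation for each Taylor coefficient. For $r=2$, Buryak gets these relations from a parity argument and a Wronskian identity. For general $r$, Bertola and Yang repeat the analysis for the dual wave function and then apply the KP bilinear identity. They obtain the initial data from the $r$-spin dimension constraint and a Miura transformation.

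These steps are replaced here by the single line \eqref{key}. Multiplication of $\psi|_0$ by $x$ is effected by a differential operator in $z$. Moving this operator across the residue turns the integrand of \eqref{D} into a total derivative, so that $x\,\p_x\Psi|_0=0$. The argument needs neither $\psi(0;z)$ nor a uniqueness statement for formal solutions of an ODE.

The ingredients of that line are known, and we reprove them. Lemma \ref{action} and the reduction to $t_2=t_3=\dots=0$ come from \cite{Bu,BY}, as does the use of adjoints under the residue. The operator $Q$ below is that of Kac and Schwarz \cite{KS}. Lemma \ref{bisp} is the bispectrality of the generalized Airy function \cite{BHY,KR}. Lemma \ref{ode} combines two equations of \cite{BY}; for $r=2$ it appears in \cite{A}. The expansion \eqref{d} is attributed in \cite{BY} to the saddle point method, and we carry out that classical method \cite{O} on the whole of $S'$.

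Section 2 fixes the formal setting, Section 3 derives the differential equations for $\psi$ and $d$, and Section 4 combines them to prove Theorem \ref{main}.

\section{The wave function of the $r$-reduced KP hierarchy}
Besides \eqref{string}, we use only the defining property of a tau function \cite{Di}: the series $\psi$ in \eqref{psi} solves \eqref{ET} and satisfies
\begin{equation}\label{spec}
L\psi=z^r\psi .
\end{equation}
We regard $\psi$ as a power series in $\tk$ with coefficients in $\mathcal A=\mathbb C((z^{-1}))$. The integral $\frac1{2\pi i}\oint_{z=\infty}(\cdot)\,dz$ extracts the coefficient of $z^{-1}$ and is denoted by $\res$. Introduce the operators
\[
Q=z-z^{1-r}\p_z+\frac{r-1}{2z^r},\qquad Q^\star=z+z^{1-r}\p_z-\frac{r-1}{2z^r},
\]
which are $-S_z$ and $-S_z^\star$ in \cite{BY}. Since $(Q^\star a)\,b-a\,Qb=\p_z(z^{1-r}ab)$, they are adjoint:
\begin{equation}\label{adj}
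\res\,(a\cdot Qb)=\res\,(Q^\star a\cdot b),\qquad a,b\in\mathcal A .
\end{equation}

\begin{lem}\label{linear}
For each $a\in\mathcal A$, the series $\res(a\psi)$ solves \eqref{ET}. A solution $\Phi$ of \eqref{ET} with $\Phi|_0=0$ is zero.
\end{lem}
\begin{proof}
The system \eqref{ET} is linear and does not involve $z$, which gives the first claim. Suppose that $\Phi|_0=0$ and $\Phi\neq0$. Let $n\geq1$ be the least degree in $t_2,t_3,\dots$ of a monomial of $\Phi$. For some $k\geq2$ the left side of \eqref{ET} contains a monomial of degree $n-1$, while the right side contains none. This is a contradiction.
\end{proof}

\section{The string action and the Pearcey integral}
By \eqref{string} and the Leibniz rule, every series $\Phi(\tk)$ satisfies
\begin{equation}\label{conj}
L_{-1}^{ext}(Z\Phi)=-Z\cdot(V-t_r)\Phi,\qquad\text{and also}\qquad \big((V-t_r)\Phi\big)\big|_0=\p_x(\Phi|_0).
\end{equation}

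\begin{lem}\label{action}
We have $(V-t_r)\psi=Q\psi$.
\end{lem}
\begin{proof}
Consider the derivation $Y=V+z^{1-r}\p_z$. We have $Vt_k=\delta_{k,1}-t_{k+r}$, and $m_{k+r}=km_k$ gives $Y\tilde t_k=\delta_{k,1}-\tilde t_{k+r}$. By the chain rule, $Y\big(Z(\tilde t)\big)=(VZ)(\tilde t)=q(\tilde t)Z(\tilde t)$. Hence
\[
Y\psi=\big(q(\tilde t)-q(t)+Y\xi\big)\psi .
\]
From \eqref{alpha} we find
\[
q(\tilde t)-q(t)=\frac{r-1}{2z^r}-\sum_{k=1}^{r-1}t_kz^{k-r},\qquad Y\xi=z+\sum_{k=1}^{r}t_kz^{k-r}.
\]
Thus $Y\psi=\big(z+t_r+\frac{r-1}{2z^r}\big)\psi$, which is the claim.
\end{proof}

\begin{lem}\label{bisp}
The series $f(x;z)=\psi|_0$ satisfies
\[
\p_xf=Qf,\qquad rx\,f=(z^r-Q^r)f .
\]
\end{lem}
\begin{proof}
The first equation is the restriction of Lemma \ref{action}. Put $F_n=f^{-1}\p_x^nf$. Since $f=e^{xz}(1+O(z^{-1}))$, the first equation gives $F_1=z-xz^{1-r}+O(z^{-r})$. The recursion $F_{n+1}=F_1F_n+\p_xF_n$ then gives
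\[
F_n=z^n-nx\,z^{n-r}+O(z^{n-r-1}).
\]
Restrict \eqref{spec}, divide by $f$ and keep the part polynomial in $z$:
\[
z^r-rx+\sum_{j=1}^{r-1}u_j|_0\,z^{r-1-j}=z^r .
\]
Hence $L|_0=\p_x^r+rx$, and so $z^rf=\p_x^rf+rxf=Q^rf+rxf$.
\end{proof}

We turn to the integral \eqref{D}. The next two lemmas do not involve the hierarchy.

\begin{lem}\label{asymp}
$D(z)$ has an expansion of the form \eqref{d}, uniformly on closed subsectors of $S'$.
\end{lem}
\begin{proof}
Put $\mu=iz^{(r+1)/2}$ and $\beta=\frac\pi4+\frac\pi{2r}$. Then $S'$ becomes the sector $|\arg\mu|<\beta+\frac\pi4$, in which $D$ is holomorphic. For $\mu>0$ the substitution $w=zv$ gives
\[
D=\frac{\mu}{i\sqrt{2\pi}}\int_\Gamma e^{\mu^2p(v)}\frac{dv}v,\qquad p(v)=\frac{v^{r+1}-(r+1)v+r}{r(r+1)}=\frac{(v-1)^2}2+O\big((v-1)^3\big).
\]
Define $v(y)=1+iy+O(y^2)$ near $y=0$ by $-2p(v)=y^2$.

The origin and the critical points of $p$ are the roots of $v^{r+1}=v$. At these points $-2p(v)=\frac{2(v-1)}{r+1}$, which is either zero or has $|\arg|\geq\frac\pi2+\frac\pi r=2\beta$. A polynomial is a covering map away from its critical values. Therefore $v(y)$ continues analytically to the two sectors $|\arg(\pm y)|<\beta$, and $v^{r+1}\neq v$ there. As $y\to\infty$ we have $v^{r+1}\sim-r(r+1)y^2/2$. It follows that
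\[
G(y)=\frac{v'(y)}{i\,v(y)}=\frac{iry}{v^{r+1}-v}
\]
is holomorphic near $0$ and in both sectors, with $G(0)=1$ and $G\to0$ at infinity.

For small $y>0$ the point $v(y)$ lies in the wedge $0<\arg v<\frac\pi{r+1}$. It stays there for all $y>0$, because $p(v(y))<0$, whereas $p(\rho)\geq0$ for $\rho\geq0$ and $p(\omega\rho)\notin\mathbb R$ for $\rho>0$. Consequently $\arg v(y)\to\frac\pi{r+1}$ as $y\to+\infty$. The mirror statements hold for $y<0$. So $\Gamma$ can be deformed to $v(\mathbb R)$ without crossing the origin, and
\begin{equation}\label{gauss}
D=\frac\mu{\sqrt{2\pi}}\int_{e^{-i\theta}\mathbb R}e^{-\mu^2y^2/2}\,G(y)\,dy
\end{equation}
holds for $\theta=0$ and $\mu>0$.

For each $|\theta|<\beta$ the right side of \eqref{gauss} is holomorphic in the sector $|\arg\mu-\theta|<\frac\pi4$. By Cauchy's theorem, nearby values of $\theta$ give the same function on the overlap. Hence \eqref{gauss} holds in all these sectors, and together they cover $S'$. On the line $e^{-i\theta}\mathbb R$ the function $G$ is bounded, so $G(y)=\sum_{j<2N}G_jy^j+O(|y|^{2N})$ on the whole line, where the $G_j$ are the Taylor coefficients at $0$. Integrating, we get
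\[
D=\sum_{k<N}(2k-1)!!\,G_{2k}\,\mu^{-2k}+O(|\mu|^{-2N})
\]
uniformly for $|\arg\mu-\theta|\leq\frac\pi4-\varepsilon$. Finitely many such sectors cover any closed subsector of $S'$. Since $\mu^2=-z^{r+1}$, this is \eqref{d} with $d_k=(-1)^k(2k-1)!!\,G_{2k}$.
\end{proof}

\begin{emp}
One finds $d_1=-G_2=(2r^2+11r+11)/24$. For $r=2,3,4$ this gives $\frac{41}{24},\frac{31}{12},\frac{29}8$, the values listed in \cite{BY}.
\end{emp}

\begin{lem}\label{ode}
The series $h=d(z)/z$ satisfies $\big(z^r-(Q^\star)^r\big)Q^\star h=0$.
\end{lem}
\begin{proof}
Write
\[
\frac{D(z)}z=\int_{\omega^{-1}\Gamma}E\,\frac{dw}w,\qquad E=\frac{z^{\frac{r-1}2}}{\sqrt{2\pi}}\exp\left[-\frac{z^{r+1}}{r+1}-\frac{w^{r+1}}{r(r+1)}+\frac{wz^r}r\right].
\]
Differentiation gives $Q^\star E=wE$ and $r\,\p_wE=(z^r-w^r)E$. Since $E$ decays faster than exponentially at both ends of the contour,
\[
\big(z^r-(Q^\star)^r\big)Q^\star\,\frac{D(z)}z=\int_{\omega^{-1}\Gamma}(z^r-w^r)E\,dw=r\int_{\omega^{-1}\Gamma}\p_wE\,dw=0 .
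\]
By Cauchy's estimates, the expansion in Lemma \ref{asymp} may be differentiated term by term. Hence $h$ satisfies the same equation.
\end{proof}

\section{The string solution of the extended $r$-reduced KP hierarchy}
\begin{proof}[Proof of Theorem \ref{main}]
The expansion \eqref{d} is Lemma \ref{asymp}. With $h=d(z)/z$ we have $\Psi=\res(h\psi)$, which solves \eqref{ET} by Lemma \ref{linear}.

\emph{Initial value.} Let $\varphi(x)=\Psi|_0=\res(hf)$. Lemma \ref{bisp} and \eqref{adj} give $\varphi'=\res(Q^\star h\cdot f)$. Using them again, and then Lemma \ref{ode}, we obtain
\begin{equation}\label{key}
rx\,\varphi'(x)=\res\Big(Q^\star h\cdot(z^r-Q^r)f\Big)=\res\Big(\big(z^r-(Q^\star)^r\big)Q^\star h\cdot f\Big)=0 .
\end{equation}
So $\varphi$ is constant. Since $h=z^{-1}+O(z^{-2})$ and $f(0;z)=1+O(z^{-1})$, the constant is $\varphi(0)=1$.

\emph{String equation.} By Lemma \ref{action} and \eqref{adj}, $(V-t_r)\Psi=\res(Q^\star h\cdot\psi)$. By Lemma \ref{linear} this series solves \eqref{ET}, and it vanishes because its restriction is $\varphi'=0$. Now \eqref{conj} gives $L_{-1}^{ext}Z_E=0$.

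\emph{Uniqueness.} Let $\Phi$ solve \eqref{ET} and $L_{-1}^{ext}(Z\Phi)=0$. By \eqref{conj}, $\Phi|_0$ is a constant $c$. Lemma \ref{linear}, applied to $\Phi-c\Psi$, gives $\Phi=c\Psi$.
\end{proof}

\end{document}
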